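\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{{}\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent\textbf{Proof of #1.}}{{}\hfill$\Box$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\ensuremath{Y_4^\infty}}

\title{\textbf{The Stretch Factor of the $L_\infty$-Yao Graph with Four Cones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The Yao graph $\Y$ joins each point of a planar set to its
  $L_\infty$-nearest neighbor in each of the four quadrants around it.
  We prove that the worst-case stretch factor of this graph, over point
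  sets in general position, is exactly $(3+\sqrt5)/2\approx 2.618$, the
  square of the golden ratio. The previous upper bound, due to Damian
  and Nelavalli, was $\sqrt{13+8\sqrt2}\approx 4.931$. The matching
  lower bound uses eight points. It shows that $\Y$ is strictly worse,
  though by less than $0.005$, than the $L_\infty$-Delaunay
  triangulation that contains it.
\end{abstract}

\section{Introduction}

The Yao graph $Y_k$ of a planar point set is obtained by dividing the
plane around each point into $k$ equal cones and joining the point to
its nearest neighbor in every cone~\cite{Yao82}. It is one of the
simplest constructions of a spanner, that is, of a graph in which every
two points are connected by a path at most a constant times longer than
the segment between them. The least such constant is the stretch factor.

For $k\ge7$, a greedy argument shows that $Y_k$ is a spanner. With fewer
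cones, following an edge need not bring one closer to the destination,
and other methods are required. The cases $k=6$ and $k=5$ were treated by
Damian and Raudonis~\cite{DR12} and by Barba et al.~\cite{BBD15}. For
$k=4$, Bose et al.~\cite{BDD12} went through the graph $\Y$, in which the
cones are the four quadrants and nearest neighbors are chosen in the
$L_\infty$-metric. They proved that $\Y$ is a plane graph with stretch
factor at most $8$, and deduced that $Y_4$ is a spanner.

Bonichon, Kanj, Perkovi\'c and Xia~\cite{BKPX15} later built the first
plane spanner of maximum degree four from $\Y$. They showed that every
edge of the $L_\infty$-Delaunay triangulation is spanned in $\Y$ within a
factor $1+\sqrt2$. That triangulation has stretch factor exactly
$\sqrt{4+2\sqrt2}$, by a theorem of Bonichon, Gavoille, Hanusse and
Perkovi\'c~\cite{BGHP12}, so the bound for $\Y$ dropped to $6.31$. Damian
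and Nelavalli~\cite{DN17} then lowered it to $4.931$. In the other
direction, $\Y$ is a subgraph of the triangulation and inherits its lower
bound. Table~\ref{ta:bounds} summarizes these results.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llr}
\textbf{Paper} & \textbf{Type of bound} & \textbf{Value}\\ \hline\hline
\cite{BDD12} & upper & $8$\\ \hline
\cite{BKPX15} & upper & $(1+\sqrt2)\sqrt{4+2\sqrt2}\approx6.309$\\ \hline
\cite{DN17} & upper & $\sqrt{13+8\sqrt2}\approx4.931$\\ \hline
\cite{BGHP12} & lower & $\sqrt{4+2\sqrt2}\approx2.613$\\ \hline
\textbf{[this paper]} & \textbf{upper and lower} &
  $\mathbf{(3+\sqrt5)/2\approx2.618}$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Bounds on the worst-case stretch factor of $\Y$.}
\label{ta:bounds}
\end{table}

Exact stretch factors are known for only a few families of geometric
graphs. They include the Delaunay graphs defined by
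triangles~\cite{Chew89,BDS25}, squares~\cite{BGHP12},
rectangles~\cite{RSSW25}, parallelograms~\cite{BDN23} and regular
hexagons~\cite{DPT21}, the $\Theta$-graphs with $4k+2$
cones~\cite{BDMRV16}, and the directed $\Theta_6$-graph~\cite{BDHS26}.
The recent overview in~\cite{BDHS26} lists no Yao graph among them.

\paragraph{Our contributions.}

We close the gap for $\Y$: its worst-case stretch factor is
\[
  \rho=\frac{3+\sqrt5}{2}=2.6180339\dots
\]
The lower bound is a set of eight points. Since $\rho>\sqrt{4+2\sqrt2}$,
the Delaunay edges that $\Y$ omits do matter in the worst case, but they
change the stretch factor by less than $0.2\%$.

For the upper bound we move an empty square along the segment from the
source to the destination, and we keep bounds on the distances to two
points of its boundary, one on each side of the segment. Routing along a
chain of empty squares goes back to Chew~\cite{Chew86}. The use of two
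competing paths comes from~\cite{BGHP12}, as does the estimate for a
crossing edge of slope at most one (Lemma~\ref{le:rules}e).

The new difficulty is that two points on opposite sides of an empty
square need not be adjacent in $\Y$, so either path may be interrupted.
We show that there are always two ways around an interruption. Balancing
them against the slope of the segment gives the constant $\rho$
(Lemma~\ref{le:golden}).

\section{Preliminaries}

Let $P$ be a finite set of points in the plane. We write $(x_u,y_u)$ for
the coordinates of a point $u$, and $d_1$, $d_2$, $d_\infty$ for the
$L_1$-, Euclidean and $L_\infty$-distances. The horizontal and vertical
lines through $u$ bound four quadrants, called NE, NW, SW and SE. The
undirected graph $\Y$ has vertex set $P$. For every $u\in P$ and every
quadrant of $u$ that contains a point of $P$, it has an edge from $u$ to
the point of that quadrant that minimizes $d_\infty(u,\cdot)$.

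Edges are weighted by their Euclidean length, and $d_Y$ is the resulting
shortest-path distance. The \emph{stretch factor} of the graph is the
maximum of $d_Y(u,v)/d_2(u,v)$ over distinct $u,v\in P$.

We assume that $P$ is in \emph{general position}: no two points have a
common abscissa or a common ordinate, and no horizontal distance between
two points equals a vertical distance between two points. Nearest
neighbors are then unique. By continuity, our upper bound extends to any
point set whose ties are resolved by an infinitesimal perturbation.

All squares are axis-parallel. Their four closed sides are called N, E, S
and W, and their corners NE, NW, SW and SE. A square is \emph{empty} if
its interior contains no point of $P$. General position has the following
consequence.
\begin{quote}
  (GP)\quad Each of the four lines that support the sides of a square
  contains at most one point of $P$, and at least one of them contains
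  none.
\end{quote}

All the edges that we use come from the next observation (compare
\cite{BKPX15}).

\begin{lemma}\label{le:edge}
  If two points of $P$ lie on two adjacent sides of an empty square, then
  they are joined by an edge of $\Y$.
\end{lemma}

\begin{proof}
  Shrink the square about the corner common to the two sides until one of
  the two points, say $u$, becomes a corner. The square is still empty and
  the other point is on its boundary. That point is therefore the
  $L_\infty$-nearest neighbor of $u$ in the quadrant that contains the
  square.
\end{proof}

We can already give the lower bound.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=2.4,pt/.style={fill,circle,inner sep=1.6pt}]
  \node[pt,label=90:$h$]   (h)  at (0,1) {};
  \node[pt,label=270:$w$]  (w)  at (0,-1) {};
  \node[pt,label=225:$l$]  (l)  at (-0.55,0) {};
  \node[pt,label=135:$c$]  (c)  at (-0.60,0.95) {};
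  \node[pt,label=180:$a$]  (a)  at (-0.65,0.191) {};
  \node[pt,label=315:$l'$] (l2) at (0.55,0) {};
  \node[pt,label=45:$c'$]  (c2) at (0.60,0.95) {};
  \node[pt,label=0:$b$]    (b)  at (0.65,0.191) {};
  \draw (a)--(c)--(h)--(c2)--(b)--(l2)--(w)--(l)--(a);
  \draw (c)--(l)--(h)--(l2)--(c2);
  \draw[dashed] (a)--(b);
\end{tikzpicture}
\end{center}
\caption{A graph $\Y$ (solid edges) whose stretch factor tends to $\rho$.}
\label{fi:lower}
\end{figure}

\begin{proposition}\label{pr:lower}
  There are sets of eight points in general position for which the stretch
  factor of $\Y$ is at least any prescribed number smaller than $\rho$.
\end{proposition}

\begin{proof}
  Let $\alpha=(3-\sqrt5)/4$ and let $\eps>0$ be small. Take the points
  \[
    h=(0,1),\quad w=(0,-1),\quad l=(-\tfrac12-\eps,\,0),\quad
    c=(-\tfrac12-2\eps,\,1-\eps),\quad a=(-\tfrac12-3\eps,\,\alpha),
  \]
  and the mirror images $l',c',b$ of $l,c,a$ in the vertical axis
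  (Figure~\ref{fi:lower}). Move the points by much less than $\eps$ to put
  them in general position.

  Each of $a,c,l$ is at $L_\infty$-distance more than $1+\eps$ from each
  of $b,c',l'$. The nearest neighbors are therefore as follows, where a
  dash marks a quadrant without points.
  \[
  \begin{array}{c|ccccc}
              & a & c & l & h & w\\ \hline
    \text{NE} & c & h & h & - & l'\\
    \text{SE} & l & l & w & c' & -\\
    \text{SW} & - & a & - & c & -\\
    \text{NW} & - & - & a & - & l
  \end{array}
  \]
  The neighbors of $b,c',l'$ are symmetric. Thus every path from $a$ to
  $b$ passes through $h$ or $w$. As $\eps\to0$,
  \[
    d_Y(a,h)\to\min\Bigl\{\tfrac32-\alpha,\ \alpha+\tfrac{\sqrt5}2\Bigr\}
    =\frac\rho2
    \qquad\text{and}\qquad
    d_Y(a,w)\to\alpha+\tfrac{\sqrt5}2=\frac\rho2 ,
  \]
  and the same limits hold for $b$. Hence $d_Y(a,b)\to\rho$, while
  $d_2(a,b)\to1$.
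\end{proof}

\section{Main result}

\begin{theorem}\label{th:main}
  Let $P$ be a finite point set in general position. For all $a,b\in P$,
  \[
    d_Y(a,b)\ \le\ \frac{3+\sqrt5}{2}\,d_2(a,b).
  \]
\end{theorem}

With Proposition~\ref{pr:lower}, this gives the exact value.

\begin{corollary}
  The supremum of the stretch factor of $\Y$ over all finite point sets in
  general position is $(3+\sqrt5)/2$.
\end{corollary}

Fix two distinct points $a,b\in P$. The definition of $\Y$ is invariant
under translations and under the symmetries of a square, so we may assume
that $a=(0,0)$ and $0<y_b<x_b$. Put
\[
  m=y_b/x_b,\qquad A=\rho\sqrt{1+m^2},\qquad z(X)=(X,mX),\qquad
  d(u)=d_Y(a,u).
\]
Our goal is $d(b)\le Ax_b$. Thus $A$ is the length that we may spend per
unit of horizontal progress. Since $\rho^2>4+2\sqrt2=(1+\sqrt2)^2+1$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:A}
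  A\ \ge\ 1+\sqrt2+|m|.
\end{equation}
A point $u$ is \emph{high} if $y_u>mx_u$, and \emph{low} otherwise. In
particular, $a$ and $b$ are low.

\paragraph{The sweep.}

We continuously move an empty square, whose W and E sides have abscissas
$x_{\rm W}$ and $x_{\rm E}$. Its boundary carries two points of $P$ called
the \emph{tokens}: a high point $h$ and a low point $l$. The \emph{state}
is the pair (side of $h$, side of $l$). A token at a corner is assigned to
a side as follows. The token $h$ is assigned to N at the NE corner and to
W at the NW corner. The token $l$ is assigned to S at the SE corner and to
W at the SW corner.

Let $c$ be the neighbor selected by $a$ in its NE quadrant. The sweep is
needed only when $c$ is high. It starts with $l=a$, with $h=c$, and with
the square of side $d_\infty(a,c)<x_b$ whose SW corner is $a$. The initial
state is (N,W) or (E,W).

The state determines the motion, which lasts until the next \emph{event}.
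At an event, either a token reaches a corner, or a new point of $P$
\emph{arrives} on a side that is moving outwards. A new high point
replaces $h$, and a new low point replaces $l$. (We also say that $c$
arrives on the side that contains it initially.) Table~\ref{ta:sweep}
describes four of the states. The three others, (N,E), (W,S) and (W,E),
are the mirror images of (E,S), (N,W) and (E,W). Their descriptions are
obtained by exchanging N with S, down with up, high with low, and $h$ with
$l$.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cllc}
\textbf{State} & \textbf{Motion} & \textbf{Event} & \textbf{Next state}\\
\hline\hline
(N,S) & translate to the right & a high point arrives on E & (E,S)\\
      & & a low point arrives on E & (N,E)\\
      & & $l$ reaches the SW corner & (N,W)\\
      & & $h$ reaches the NW corner & (W,S)\\ \hline
(E,S) & shrink about the SE corner & $h$ reaches the NE corner & (N,S)\\
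      & & $l$ reaches the SW corner & (E,W)\\ \hline
(N,W) & grow about the NW corner & a low point arrives on S & (N,S)\\
      & & a low point arrives on E & (N,E)\\
      & & a high point arrives on E & (E,W)\\ \hline
(E,W) & translate down & $h$ reaches the NE corner & (N,W)\\
      & & a low point arrives on S & (E,S)\\ \hline\hline
\end{tabular}
\end{center}
\caption{Motions and events of the sweep, up to mirror symmetry.}
\label{ta:sweep}
\end{table}

The sweep stops, without changing the tokens, as soon as one of the
following happens:
\begin{enumerate}[\indent(S1)]
\item $x_{\rm E}=x_b$;
\item in state (W,S) or (W,E), a low point arrives on the N side;
\item in state (W,E), the token $h$ reaches the SW corner.
\end{enumerate}

\begin{lemma}\label{le:sweep}
  The sweep is well defined and stops after finitely many events. The
  abscissas $x_{\rm W}$ and $x_{\rm E}$ never decrease. Each new token lies
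  to the right of the one it replaces. A high token can change sides only
  from E to N or from N to W, and a low token only from E to S or from S to
  W.
\end{lemma}

\begin{proof}
  During a motion, the tokens occupy two of the four supporting lines, and
  an event occupies a third. By (GP), events occur one at a time and no
  point arrives at a corner.

  The mirror images of (S2) and (S3) cannot occur. Indeed, since $m>0$, a
  point to the right of and below a low point is low. So when $l$ is on W,
  a point arriving on S is low, and a high token on E is above $l$ and
  reaches its corner first. The list of events is therefore complete.

  By inspection, at the start of each motion no point of $P$ lies in the
  relative interior of a side that moves outwards, and a replaced token
  lies on a side that moves inwards. Hence each motion has positive
  duration and keeps the square empty. Each motion ends, because a token
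  reaches a corner or (S1) occurs if no point arrives earlier. The
  monotonicity statements can be read from Table~\ref{ta:sweep}.

  The sum $x_{\rm W}+x_{\rm E}$ strictly increases in every motion other
  than a vertical translation, and no two vertical translations are
  consecutive. Only finitely many squares have points of $P$ on three
  supporting lines, so the number of events is finite.
\end{proof}

\begin{definition}
  A point $u\in P$ is \emph{safe} if $d(u)\le Ax_u+|y_u-mx_u|$.
\end{definition}

Theorem~\ref{th:main} asserts that $b$ is safe. Most of the work lies in
the next lemma, whose proof we postpone.

\begin{lemma}\label{le:safe}
  Every token is safe. If the sweep stops by {\rm(S1)} with $b$ on the E
  side of the square, then $b$ is safe.
\end{lemma}

The other ways in which the sweep can stop are handled by induction.

\begin{lemma}\label{le:finish}
  Assume that $d_Y(u,v)\le\rho\,d_2(u,v)$ whenever $d_2(u,v)<d_2(a,b)$. Let
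  $h$ be either $a$ or a safe high point with $0\le x_h<x_b$. Then $b$ is
  safe in each of the following cases:
  \begin{enumerate}[\indent a)]
  \item $h$ has a low neighbor $v$ in $\Y$ with $x_h<x_v\le x_b$ and
    $y_v>y_h$;
  \item $h$ lies on the N or W side of an empty square whose E side has
    abscissa $x_b$ and whose N side is below $b$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $o=z(x_h)$ and $X=x_b-x_h$. For every neighbor $v$ of $h$ in its NE
  quadrant,
  \begin{equation}\label{eq:climb}
    d(v)\ \le\ Ax_h+(y_h-mx_h)+d_1(h,v)\ =\ Ax_h+d_1(o,v).
  \end{equation}

  a) The point $v$ lies in the triangle with vertices $o$, $b$ and
  $(x_b,mx_h)$, and $d_2(v,b)<d_2(a,b)$. By~\eqref{eq:climb} and the
  hypothesis,
  \[
    d(b)\ \le\ Ax_h+d_1(o,v)+\rho\,d_2(v,b).
  \]
  The function $v\mapsto d_1(o,v)+\rho\,d_2(v,b)$ is convex, and its values
  at the three vertices are $AX$, $(1+m)X$ and $(1+\rho m)X$. The second is
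  at most $AX$ by~\eqref{eq:A}. So is the third, because
  \[
    A-\rho m=\rho\bigl(\sqrt{1+m^2}-m\bigr)\ \ge\ \rho(\sqrt2-1)\ >\ 1 .
  \]
  Hence $d(b)\le Ax_h+AX=Ax_b$.

  b) By shrinking the square about its NE corner, we may assume that $h$ is
  on the W side. Translate the square upwards until its N side contains a
  point $v\ne h$ of $P$. This happens at the latest when $b$ becomes the NE
  corner. Since $y_b-y_h\le mX<X$, the point $h$ is still on the W side, so
  $hv$ is an edge by Lemma~\ref{le:edge}.

  If $v$ is low, part a) applies. If $v$ is high, then it is safe
  by~\eqref{eq:climb} and $A\ge1+m$, and it satisfies the hypothesis of b).
  We repeat the argument with $v$, which lies to the right of $h$. As $P$ is
  finite, part a) eventually applies.
\end{proof}

\begin{proofof}{Theorem~\ref{th:main}}
  We use induction on $d_2(a,b)$, so that Lemma~\ref{le:finish} is
  available. The neighbor $c$ selected by $a$ in its NE quadrant satisfies
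  $x_c\le d_\infty(a,c)\le x_b$. If $c$ is low, we apply
  Lemma~\ref{le:finish}a with $h=a$ and $v=c$. Otherwise we run the sweep.
  Its tokens are safe by Lemma~\ref{le:safe}.

  \smallskip\noindent\textbf{Case 1: the sweep stops by (S1).}
  The state is (N,S), (N,W) or (W,S). Since $y_l\le mx_l<y_b$, the point $b$
  is either on the E side of the square or above the square. We conclude by
  Lemma~\ref{le:safe} in the first case and by Lemma~\ref{le:finish}b in the
  second.

  \smallskip\noindent\textbf{Case 2: the sweep stops by (S2) or (S3).}
  Let $v$ be the arriving point in (S2), and let $v=l$ in (S3). In both cases
  $v$ is low, lies in the NE quadrant of $h$, and has $x_v\le x_b$. Moreover,
  $h$ and $v$ lie on adjacent sides of the square. We conclude by
  Lemmas~\ref{le:edge} and~\ref{le:finish}a.
\end{proofof}

The rest of this section proves Lemma~\ref{le:safe}. Safety alone does not
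propagate from one token to the next, so we introduce stronger properties.

\begin{definition}
  Let $u\in P$. Put $\sigma=1$ if $u$ is high and $\sigma=-1$ if $u$ is low.
  \begin{itemize}
  \item For $w\le x_u$, the point $u$ is \emph{anchored at} $w$ if
    $d(u)\le Aw+(x_u-w)+\sigma(y_u-mw)$.
  \item For $X\ge x_u$, the point $u$ \emph{covers} $X$ if
    $d(u)+d_1(u,z(X))\le AX$.
  \item The point $u$ is \emph{good} if it covers $x_u$.
  \end{itemize}
\end{definition}

Thus $u$ is safe exactly when it is anchored at $x_u$, and $a$ is good.

From now on we use only $|m|\le1$ and the weak inequalities $y_u\ge mx_u$
for high points and $y_u\le mx_u$ for low points. Every statement therefore
holds together with its mirror image, in which $m$ is replaced by $-m$. We
will often use the inequality
\begin{equation}\label{eq:oct}
  \sqrt{\alpha^2+\beta^2}\ \le\ \alpha+(\sqrt2-1)\beta
  \ =\ \alpha+\beta-(2-\sqrt2)\beta
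  \qquad(\alpha\ge\beta\ge0),
\end{equation}
which is the triangle inequality for $(\alpha-\beta,0)+(\beta,\beta)$.

\begin{lemma}\label{le:rules}
  Let $u,v\in P$.
  \begin{enumerate}[\indent a)]
  \item If $u$ is anchored at $w$, then it is anchored at every
    $w'\in[w,x_u]$. If $u$ covers $X$, then it covers every $X'\ge X$.
    Anchored points and good points are safe.
  \item If $u$ is high and safe, $X\ge x_u$ and $y_u\le mX$, then $u$ covers
    $X$.
  \item If $uv$ is an edge between high points, $u$ is safe, $x_v>x_u$ and
    $y_v>y_u$, then $v$ is anchored at $x_u$.
  \item If $uv$ is an edge and $u$ covers $x_v$, then $v$ is safe. If in
    addition both points are high and $y_v<y_u$, then $v$ is good.
  \item If $uv$ is an edge with one high and one low endpoint, $u$ is safe,
    and $x_v-x_u\ge|y_v-y_u|$, then $v$ is good.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part a) follows from the definitions and $A\ge1+|m|$.

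  In b), we have $d(u)+d_1(u,z(X))\le Ax_u+(1+m)(X-x_u)\le AX$.

  Part c) follows from $d(v)\le d(u)+d_1(u,v)$.

  For d), let $o=z(x_v)$. Then
  $d(v)\le d(u)+d_1(u,o)+d_1(o,v)\le Ax_v+|y_v-mx_v|$. Under the additional
  hypothesis, $d_1(u,v)+d_1(v,o)=d_1(u,o)$, so $d(v)+d_1(v,o)\le Ax_v$.

  For e), let $\xi=x_v-x_u$. Then $d_2(u,v)\le\sqrt2\,\xi$ and
  $|y_u-mx_u|+|y_v-mx_v|\le(1+|m|)\xi$. By~\eqref{eq:A},
  \[
    d(v)+|y_v-mx_v|\ \le\ Ax_u+(1+\sqrt2+|m|)\xi\ \le\ Ax_v .
  \]
\end{proof}

The constant $\rho$ is determined by the next inequality. Equality holds for
$p=s=1/2$ and $m=0$, the configuration of Figure~\ref{fi:lower}.

\begin{lemma}\label{le:golden}
  If $p,s\ge0$ and $p+s=1$, then for every real $m$,
  \[
    \min\Bigl\{1+s+\sqrt{1+p^2}-m,\ \ 1+p+\sqrt{1+s^2}+m\Bigr\}
    \ \le\ \rho\sqrt{1+m^2}.
  \]
\end{lemma}

\begin{proof}
  Let $R=\sqrt{1+p^2}+\sqrt{1+s^2}$ and $q=s-p$. By convexity,
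  $\sqrt5\le R\le1+\sqrt2$. We have $\sqrt{1+s^2}-\sqrt{1+p^2}=q/R$, so the
  two terms of the minimum are $M+(k-m)$ and $M-(k-m)$, where
  \[
    M=\frac{3+R}{2},\qquad k=\frac q2\Bigl(1-\frac1R\Bigr).
  \]
  Put $\theta=Mk/(1+k^2)$. Since $M<3$ and $|k|<1/3$, we have $|\theta|<1$.
  The minimum is therefore at most
  \[
    M+\theta(m-k)\ =\ \frac{M(1+km)}{1+k^2}
    \ \le\ \frac{M}{\sqrt{1+k^2}}\,\sqrt{1+m^2}.
  \]
  It remains to show that $M^2\le\rho^2(1+k^2)$.

  We have $R^2+q^2/R^2=2(2+p^2+s^2)=5+q^2$. Solving for $q^2$ gives
  $4k^2=(R^2-5)(R-1)/(R+1)$. As $2\rho=3+\sqrt5$, the required inequality
  becomes
  \[
    (R-\sqrt5)(R+\sqrt5+6)\ \le\ \rho^2(R-\sqrt5)(R+\sqrt5)\,\frac{R-1}{R+1}.
  \]
  This holds because, for $R\ge\sqrt5$,
  \[
    1+\frac{6}{R+\sqrt5}\ \le\ 1+\frac3{\sqrt5}\ <\ \rho
    \ =\ \rho^2\,\frac{\sqrt5-1}{\sqrt5+1}\ \le\ \rho^2\,\frac{R-1}{R+1}.
  \]
\end{proof}

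We will compute in the \emph{local coordinates} of a square of side $L$. We
move the origin to $z(x_{\rm W})$, divide all lengths by $L$, and replace
$d(u)$ by $(d(u)-Ax_{\rm W})/L$. The definitions of safe, anchored, covering
and good points keep their form. Moreover, $x_{\rm W}=0$, $x_{\rm E}=1$, and
$d(v)\le d(u)+d_2(u,v)$ still holds for every edge $uv$. In these coordinates,
a safe low point $l=(0,-r)$ satisfies $r\ge0$ and $d(l)\le r$. A high point
$h=(p,t)$ is anchored at $x_{\rm W}$ exactly when $d(h)\le p+t$.

The following lemma deals with a growing square. It is what replaces a
missing edge between the W and E sides.

\begin{lemma}\label{le:grow}
  Consider an empty square with a safe low point $l$ on its W side and a high
  point $h$ on its N side. Suppose that $h$ is anchored at $x_{\rm W}$ and
  does not cover $x_{\rm E}$. Let $v$ be a third point of $P$ on the boundary.
  \begin{enumerate}[\indent a)]
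  \item If $v$ is on the E side, then $v$ is safe. If moreover $v$ is low,
    then it is good.
  \item If $v$ is low and on the S side, then $v$ covers $x_{\rm E}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In local coordinates, let $l=(0,-r)$, $h=(p,t)$ and $s=1-p$. Then $r+t\le1$,
  and $t>m$ by Lemma~\ref{le:rules}b. Since $h$ does not cover $1$,
  \begin{equation}\label{eq:notcover}
    A\ <\ d(h)+s+t-m.
  \end{equation}

  a) The edge $lh$ gives $d(h)\le r+\sqrt{1+p^2}$. So~\eqref{eq:notcover}
  implies $A<1+s+\sqrt{1+p^2}-m$, and Lemma~\ref{le:golden} yields
  $1+p+\sqrt{1+s^2}+m\le A$. Using the edge $hv$ and $0\le t-y_v\le1$, we get
  \[
    d(v)\ \le\ p+t+\sqrt{1+s^2}\ \le\ y_v+1+p+\sqrt{1+s^2}\ \le\ A+(y_v-m).
  \]
  This says that $v$ is safe if it is high, and good if it is low.

  b) Let $v=(p',t-1)$. By the mirror image of Lemma~\ref{le:rules}c, $v$ is
  anchored at $0$, that is, $d(v)\le p'+1-t$. If $t-1\ge m$, then $v$ covers
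  $1$ by the mirror image of Lemma~\ref{le:rules}b. Otherwise,
  \[
    d(v)+d_1(v,z(1))\ \le\ 3-2t+m .
  \]
  From~\eqref{eq:notcover} and $d(h)\le p+t$ we have $A<1+2t-m$. The
  right-hand side is thus less than $4-A$, which is less than $A$.
\end{proof}

The next lemma deals with a vertical translation.

\begin{lemma}\label{le:slide}
  Let $Q$ and $Q'$ be empty squares, where $Q'$ is a downward translate of $Q$.
  Suppose that both have a safe low point $l$ on their W side and a high point
  $h$ on their E side. Suppose also that the N side of $Q$ contains a further
  high point $g$, anchored at $x_{\rm W}$, and that the S side of $Q'$ contains
  a further low point $v$. Then $h$ or $v$ covers $x_{\rm E}$.
\end{lemma}

\begin{proof}
  In local coordinates, let $l=(0,-r)$, $h=(1,e)$, $g=(p,t)$ and $v=(p',-t')$.
  Then $r+t\le1$ and $e+t'\le1$. The length $\Delta=t+t'-1$ of the translation
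  therefore satisfies
  \[
    \Delta\le t-e\le1\qquad\text{and}\qquad\Delta\le t'-r .
  \]
  By Lemma~\ref{le:edge}, $lg$, $gh$, $lv$ and $vh$ are edges. Put
  $H=d(h)+e-m$, so that $h$ covers $1$ exactly when $H\le A$.

  If $1-p\le t-e$, we use the path $l,g,h$. By~\eqref{eq:oct},
  \[
    H\ \le\ r+\bigl[1+(\sqrt2-1)p\bigr]+\bigl[t-e+(\sqrt2-1)(1-p)\bigr]+e-m
    \ \le\ 1+\sqrt2-m\ \le\ A.
  \]
  If $p'\le t'-r$, we use the path $l,v,h$:
  \[
    H\ \le\ r+\bigl[t'-r+(\sqrt2-1)p'\bigr]+\bigl[1+(\sqrt2-1)(1-p')\bigr]+e-m
    \ \le\ 1+\sqrt2-m\ \le\ A.
  \]
  If $-t'\ge m$, then $v$ covers $1$ by the mirror images of parts c) and b) of
  Lemma~\ref{le:rules}.

  Suppose that none of these three cases applies. Then the horizontal and
  vertical extents of the edges $gh$ and $lv$ are all at least $\Delta$.
  By~\eqref{eq:oct}, each of these two edges is shorter than its $L_1$-length
  by at least $(2-\sqrt2)\Delta$. With $d(g)\le p+t$ and $d(l)\le r$, this gives
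  \begin{align*}
    H&\ \le\ 1+2t-m-(2-\sqrt2)\Delta,\\
    d(v)+d_1(v,z(1))&\ \le\ 1+2t'+m-(2-\sqrt2)\Delta .
  \end{align*}
  The two bounds add up to $4+2(\sqrt2-1)\Delta\le2+2\sqrt2\le2A$, so one of
  them is at most $A$.
\end{proof}

\begin{proofof}{Lemma~\ref{le:safe}}
  We show that the following statements, and their mirror images, hold
  throughout the sweep.
  \begin{enumerate}[\indent(1)]
  \item Both tokens are safe. A token that arrived on the N or S side is
    anchored at $x_{\rm W}$.
  \item In states (N,S) and (E,S), at least one token covers $x_{\rm E}$.
  \item In state (N,W), the token $h$ covers $x_{\rm E}$ or is anchored at
    $x_{\rm W}$.
  \item In state (E,W), either $h$ is good, or the state was entered from (N,W)
    when $h$ replaced a token anchored at $x_{\rm W}$.
  \end{enumerate}
  We call them Invariants 1 to 4.

  Initially $l=a$ is good. If $c$ is on N, it is anchored at $0$ because
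  $d(c)\le x_c+y_c$. If $c$ is on E, it is good by Lemma~\ref{le:rules}e. The
  invariants persist during a motion, by Lemmas~\ref{le:sweep}
  and~\ref{le:rules}a. We now consider an event, assuming that the invariants
  have held at all earlier times. Up to mirror symmetry, there are six cases.
  All edges used below exist by Lemma~\ref{le:edge}.

  \smallskip\noindent\textbf{Case 1: in state (N,S), a high point $v$ arrives
  on E.}
  Both tokens are adjacent to $v$, and one of them covers $x_v$. By
  Lemma~\ref{le:rules}d, $v$ is safe. If $h$ covers $x_v$, then $v$ is good by
  the same lemma. Otherwise $l$ covers $x_v$ and remains a token. Either way,
  Invariant~2 holds.

  \smallskip\noindent\textbf{Case 2: in state (E,S) or (E,W), a token reaches a
  corner.}
  If the next state is (N,S), there is nothing to prove. Otherwise $l$ is on W,
  $h$ is on E, and one of them is at a corner. Then $lh$ is an edge, and $h$ is
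  good by Lemma~\ref{le:rules}e. This gives Invariant~3 or~4, as required.

  \smallskip\noindent\textbf{Case 3: in state (N,W), a point $v$ arrives on E.}
  Suppose that $h$ covers $x_{\rm E}$. By Lemma~\ref{le:rules}d, $v$ is safe,
  and it is good if it is high. If $v$ is low, then $h$ remains a token and
  gives Invariant~2.

  Otherwise $h$ is anchored at $x_{\rm W}$, and Lemma~\ref{le:grow}a applies. If
  $v$ is low, it is good and gives Invariant~2. If $v$ is high, it is safe, and
  the second alternative of Invariant~4 holds.

  \smallskip\noindent\textbf{Case 4: in state (N,W), a low point $v$ arrives on
  S.}
  By the mirror image of Lemma~\ref{le:rules}c, $v$ is anchored at $x_{\rm W}$.
  By Invariant~3 and Lemma~\ref{le:grow}b, $h$ or $v$ covers $x_{\rm E}$.

  \smallskip\noindent\textbf{Case 5: in state (E,W), a low point $v$ arrives on
  S.}
  Again $v$ is anchored at $x_{\rm W}$. If $h$ is good, it covers $x_{\rm E}$.
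  Otherwise, by Invariant~4, Lemma~\ref{le:slide} applies to the first and last
  squares of this translation. So $h$ or $v$ covers $x_{\rm E}$.

  \smallskip\noindent\textbf{Case 6: in state (N,S), the token $l$ reaches the
  SW corner.}
  We must establish Invariant~3. Use the local coordinates of the current square
  $Q$, and let $l=(0,-r)$, $h=(p,t)$ and $s=1-p$. Here $r+t=1$, and $lh$ is an
  edge. Suppose for a contradiction that $h$ neither covers $1$ nor is anchored
  at $0$.

  We first trace $h$ back in time. By Lemma~\ref{le:rules}a, $h$ has never
  covered $x_{\rm E}$ nor been anchored at $x_{\rm W}$. So $h$ is not good, it
  did not arrive on N, and it has never been a token in state (N,W). It follows
  that $h$ arrived on E, and moved to N at an event leading from (E,S) to (N,S).
  Let $Q'$ be the square at that event.

  No event has occurred between $Q'$ and $Q$. Indeed, the first such event would
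  have replaced $h$, moved $h$ to W, led to state (N,W), or put the low token to
  the right of $h$. The first three are excluded by what we know of $h$. The last
  is excluded because low tokens only move to the right and $x_l<x_h$. Hence $Q'$
  is $Q$ translated to the left by $s$, with the same tokens. In particular,
  \begin{equation}\label{eq:west}
    x_{\rm W}\le-s\quad\text{at all times up to the square }Q'.
  \end{equation}

  The point $l$ is not good. Otherwise $d(l)\le-r$, so that
  $d(h)\le-r+p+1=p+t$ and $h$ would be anchored at $0$. In particular $l\ne a$,
  so $l$ arrived on S or on E. We claim that
  \begin{equation}\label{eq:gain}
    d(l)\ \le\ r-(2-\sqrt2)s .
  \end{equation}

  If $l$ arrived on S, then it is anchored at $-s$, by Invariant~1 at $Q'$. Hence
  $d(l)\le r-(A-1+m)s\le r-\sqrt2\,s$, which implies~\eqref{eq:gain}.

  Suppose that $l$ arrived on E. It did not move to S from state (W,E), since the
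  mirror image of Case~2 would make it good. So it moved to S from state (N,E).
  Let $g$ be the high token at that moment, which precedes $Q'$. Then $x_g<0$ and
  $gl$ is an edge. Since $l$ is not good, Invariant~2 shows that $g$ covers $0$,
  and Lemma~\ref{le:rules}e shows that $y_g-y_l>x_l-x_g$.

  As $g\ne h$, the token $g$ was replaced before the sweep came to $Q'$, and $l$
  has remained the low token all along. Suppose that $g$ was on N when it was
  replaced. Its successor then arrived on E, to the right of $l$, and is good by
  Lemma~\ref{le:rules}d. A token to the right of $l$ cannot be on the W side of a
  square that contains $l$. So every later replacement of the high token is of
  the same kind and again produces a good token. This would make $h$ good, a
  contradiction.

  Thus $g$ was on W when it was replaced, and $x_g\le-s$ by~\eqref{eq:west}. The
  horizontal and vertical extents of $gl$ are then both at least $s$. Since $g$
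  covers $0$, inequality~\eqref{eq:oct} gives
  \[
    d(l)\ \le\ d(g)+d_1(g,z(0))+r-(2-\sqrt2)s\ \le\ r-(2-\sqrt2)s .
  \]
  This proves~\eqref{eq:gain}.

  Finally, $t>m$ by Lemma~\ref{le:rules}b. Using~\eqref{eq:gain}, the edge $lh$,
  and~\eqref{eq:oct}, we obtain
  \begin{align*}
    d(h)+d_1(h,z(1))
    &\ \le\ r-(2-\sqrt2)s+\bigl[1+(\sqrt2-1)p\bigr]+s+t-m\\
    &\ =\ 1+\sqrt2-m\ \le\ A .
  \end{align*}
  So $h$ covers $1$, contrary to our assumption.

  \smallskip
  The invariants therefore hold until the sweep stops, and every token is safe.
  Suppose that it stops by (S1) with $b$ on the E side. In state (N,S), the point
  $b$ is safe by Invariant~2 and Lemma~\ref{le:rules}d. In state (N,W), it is safe
  by Invariant~3 together with Lemma~\ref{le:rules}d or Lemma~\ref{le:grow}a.
  State (W,S) is the mirror image of (N,W).
\end{proofof}

\section{Conclusion and perspectives}

The worst-case stretch factor of $\Y$ is $(3+\sqrt5)/2$. The proof shows where
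the difference with the $L_\infty$-Delaunay triangulation arises. Every estimate
on the tokens follows from~\eqref{eq:A}, which already holds for the constant
$\sqrt{4+2\sqrt2}$, with the single exception of Lemma~\ref{le:grow}a. There a
path may have to replace an edge between the W and E sides of a square by two
edges through the N side, exactly as in Figure~\ref{fi:lower}.

Our argument relies on the fact that any two points on adjacent sides of an empty
square are neighbors. This fails when nearest neighbors are chosen in the
Euclidean metric, so the exact stretch factor of $Y_4$ calls for other ideas. Our
paths also use edges in both directions, and it would be interesting to determine
the exact stretch factor of the directed version of $\Y$.

\end{document}
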